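# On the higher Nielsen formula for $k>r(r+1)/2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharov's depth conjecture predicts that the multiple polylogarithm $\mathrm{Li}_{k;1,\dots,1}(x_1,\dots,x_k)$, of weight $2k$, has depth at most $k-1$ if one of its arguments equals $1$. We prove this when the number $r$ of arguments different from $1$ satisfies $r(r+1)/2<k$, whatever their positions. The proof rests on new relations, valid for all $k$ and $r$, which express invariance under formal vector fields on the line. We do not settle the conjecture for larger $r$.

**Résumé.** On démontre la formule de Nielsen supérieure en poids $2k$ lorsque le nombre $r$ d'arguments différents de $1$ vérifie $r(r+1)/2<k$. Le cas général n'est pas résolu ici.

## 1. Statement of the conjecture

Let $F$ be a field of characteristic zero and $\mathcal L(F)$ its Lie coalgebra of multiple polylogarithms ([MR], [CMRR]). For $n\ge2$, the component $\mathcal L_n(F)$ is spanned by the correlators $\mathrm{Cor}(z_0,\dots,z_n)$, $z_i\in F$. They are invariant under cyclic permutations and affine maps, and vanish when all the $z_i$ are equal. The hyperlogarithms are the elements
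$$I(z_0;z_1,\dots,z_n;z_{n+1})=\mathrm{Cor}(z_1,\dots,z_{n+1})-\mathrm{Cor}(z_0,\dots,z_n).\tag{1}$$
The space $\mathcal D_d$ of elements of depth at most $d$ is spanned by the hyperlogarithms with $z_0=0$ and at most $d$ nonzero entries among $z_1,\dots,z_n$.

We fix $k\ge 2$ and write $\equiv$ for congruence modulo $\mathcal D_{k-1}$ in $\mathcal L_{2k}(F)$. We put
$$\langle x_1,\dots,x_k\rangle=\mathrm{Li}_{k;1,\dots,1}(x_1,\dots,x_k)=(-1)^kI(0;\{0\}^k,1,x_1,\dots,x_1\cdots x_{k-1};x_1\cdots x_k),$$
where $x_i\in F^\times$ and $\{z\}^m$ stands for $m$ copies of $z$. Rudenko [R] proved that these elements span $\mathcal L_{2k}(F)/\mathcal D_{k-1}$. Goncharov's depth conjecture ([Go], Conjecture 7.6) predicts that their classes satisfy, in each argument, all the relations of the dilogarithm. Since $\mathrm{Li}_2(1)=0$ in $\mathcal L_2(F)$, it contains the following statement, called the *higher Nielsen formula* in [C].

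**Conjecture 1.** *If some $x_i$ equals $1$, then $\langle x_1,\dots,x_k\rangle\equiv0$.*

For $k=2$ this is the classical reduction of the Nielsen polylogarithm $S_{2,2}$. For $k=3$ it is a theorem of Charlton [C], and it is the first step in his completion of the depth conjecture in weight $6$ and depth $3$. For general $k$ and a single argument different from $1$, it is a statement about ordinary Nielsen polylogarithms, whose depth reduction is treated in [CGR].

We prove Conjecture 1 for any number $r$ of arguments different from $1$, provided that $k>r(r+1)/2$ (Theorem 7). This is a partial result: the conjecture asks for all $k>r$.

## 2. The strategy for reducing the depth (after Rudenko and Matveiakin)

The material of this section comes from [R] and [MR]. We need it for polygons with many repeated vertices, so we give the details of that extension. We use three standard facts.

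**(A)** A correlator of weight $2k$ in which some point occurs at least $k+1$ times is $\equiv0$. To see this, move the point to $0$ and apply (1) repeatedly. In particular, a correlator with at most two distinct entries is $\equiv0$.

**(B)** There is a specialization map $\mathcal L_{2k}(F(\tau))\to\mathcal L_{2k}(F)$ ([MR], §2; [CMRR]). It evaluates the entries of a correlator at $\tau=0$, after an affine change making their values finite and not all equal. It preserves each $\mathcal D_d$. It sends $\langle x_1,\dots,x_k\rangle$ to $\langle x_1(0),\dots,x_k(0)\rangle$ if all $x_i(0)\in F^\times$, and into $\mathcal D_{k-1}$ otherwise.

**(C)** Modulo $\mathcal D_{k-1}$, the map $[x_1|\cdots|x_k]\mapsto\langle x_1,\dots,x_k\rangle$ vanishes on shuffle products of nonempty words ([R], Proposition 3.10).

### 2.1. Step 1: From polygons to words

Let $\mathcal C$ be the $\mathbb Q$-vector space spanned by the nonempty words $[x_1|\cdots|x_l]$, $x_i\in F^\times$, modulo shuffle products. It is a cofree Lie coalgebra, with
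$$\delta[x_1|\cdots|x_l]=\sum_{0<i<l}[x_1|\cdots|x_i]\wedge[x_{i+1}|\cdots|x_l].$$
In particular, $\delta$ is injective in each length $l\ge2$. Note also that $[1|\cdots|1]=0$ in length $l\ge2$.

A *polygon* is a cyclic sequence of an even number of points of $\mathbb P^1(F)$, whose vertices are declared alternately even and odd. It is *proper* if consecutive vertices are distinct points. A diagonal is *admissible* if its ends have opposite parities and are distinct points. It cuts a proper polygon $P$ into two proper polygons: $P^+$, which runs from the even end to the odd end, and $P^-$.

For a proper quadrangle $Q=(z_0,z_1,z_2,z_3)$ with $z_0$ even, put
$$\mathrm{cr}(Q)=\frac{(z_0-z_1)(z_2-z_3)}{(z_1-z_2)(z_3-z_0)}\in F^\times .$$
It equals $1$ exactly when $z_0=z_2$ or $z_1=z_3$.

Let $P$ be a proper polygon with $2l+2\ge4$ vertices. Number them in order by increasing integers of the correct parities, and call the side joining the first and last vertices the *root*. For a subpolygon $Q$, let $\epsilon(Q)=(-1)^i$, where $i$ is its smallest index. Define
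$$T(P)=\epsilon(P)\sum_{\Delta}\ \prod_{Q\in\Delta}\epsilon(Q)\ \sum[\mathrm{cr}(Q_1)|\cdots|\mathrm{cr}(Q_l)]\in\mathcal C.$$
Here $\Delta$ runs over the dissections of $P$ into quadrangles by admissible diagonals. The inner sum runs over the orderings of $\Delta$ in which each quadrangle comes after all those that it separates from the root.

**Lemma 1.** *We have $T(Q)=[\mathrm{cr}(Q)]$ for a quadrangle, and*
$$\delta T(P)=\sum T(P^+)\wedge T(P^-),\tag{2}$$
*the sum being over the admissible diagonals. Hence $T(P)$ does not depend on the numbering.*

**Proof:** A proper initial segment of an allowed ordering consists of the quadrangles in some disjoint subpolygons, each cut off from the root by a diagonal. If there are several such subpolygons, the sum over the orderings of the segment is a shuffle product. Therefore
$$\delta T(P)=\sum\epsilon(P')\,T(P')\wedge T(P''),$$
where a single diagonal cuts off $P'$ and leaves $P''$. Now $P'=P^+$ exactly when $\epsilon(P')=1$, which gives (2). The last assertion follows by induction from the injectivity of $\delta$. $\square$

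**Lemma 2.** *Let $b_0,\dots,b_l\in F^\times$, and let the vertex $0$ be even. Then*
$$T(0,b_0,\infty,b_1,\infty,\dots,\infty,b_l)=[b_0/b_1|\cdots|b_{l-1}/b_l].$$

**Proof:** The case $l=1$ is clear. By induction, the diagonals from $0$ to the $b_i$ contribute to (2) the cobracket of the right side. Any other diagonal cuts off a polygon all of whose even vertices are $\infty$. All its letters equal $1$, so it contributes only if it is a quadrangle. These quadrangles come in pairs $(b_{i-1},\infty,b_i,\infty)$ and $(\infty,b_i,\infty,b_{i+1})$. The two leave the same polygon and occur with opposite signs. $\square$

### 2.2. Step 2: From polygons to correlators

Take noncommuting variables $X_z$, $z\in F$, and put $g_z=1-X_z$ and $g_\infty=1$. Extend $\mathrm{Cor}$ linearly to power series, sending $X_{z_0}\cdots X_{z_{2k}}$ to $\mathrm{Cor}(z_0,\dots,z_{2k})$ and words of other lengths to $0$. This map vanishes on commutators. For a polygon $P=(z_0,\dots,z_{2l+1})$ with $z_0$ even, put
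$$W(P)=\mathrm{Cor}\big(g_{z_0}g_{z_1}^{-1}\cdots g_{z_{2l}}g_{z_{2l+1}}^{-1}\big).$$
In this notation, Rudenko's quadrangular polylogarithm is
$$\mathrm{QLi}_{2k}(P)=(-1)^{l+1}\,\mathrm{Cor}\prod_{i=0}^{l}\big(g_{z_{2i}}g_{z_{2i+1}}^{-1}-1\big).$$
We need the following part of his quadrangulation formula ([R], Theorem 1.2; see also [MR]). The convention for the direction of reading the words affects only the sign $\eta$.

**Theorem 3 (Rudenko).** *Let the vertices of $P$ be distinct points of $F$, and let $1\le l\le k$. Then $\mathrm{QLi}_{2k}(P)\in\mathcal D_l$. If $l=k$, then $\mathrm{QLi}_{2k}(P)\equiv\eta\,\langle T(P)\rangle$, where $\eta=\pm1$ depends only on $k$.*

Part c) below is the functional equation of Matveiakin and Rudenko [MR], taken modulo lower depth.

**Proposition 4.** *Allow arbitrary vertices in $\mathbb P^1(F)$.*

*a) $W(P)\equiv0$ if $P$ has at most $2k$ vertices, or if it has $2k+2$ vertices and is not proper.*

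*b) $W(P)\equiv(-1)^{k+1}\eta\,\langle T(P)\rangle$ if $P$ is proper with $2k+2$ vertices.*

*c) $\sum_{i=0}^{2k+2}(-1)^iW(z_0,\dots,\widehat{z_i},\dots,z_{2k+2})\equiv0$, the first vertex of each polygon being even.*

**Proof:** For distinct finite vertices, $W(P)$ is a signed sum of the $\mathrm{QLi}_{2k}$ of the subpolygons formed by some of the pairs $(z_{2i},z_{2i+1})$. So a) and b) follow from Theorem 3 and (A).

In general, replace $z_i$ by $z_i+\tau^{i+1}$ if it is finite and by $\tau^{-i-1}$ otherwise, and specialize. Consider a correlator which involves an infinite vertex, or whose entries all have the same limit. It specializes to a correlator with at most two distinct entries, hence to an element $\equiv0$. The other correlators specialize to the terms of $W(P)$. This gives the first case of a). The second case reduces to it by cancelling $g_zg_z^{-1}$.

For b), consider a dissection containing a diagonal that is not admissible. Choose such a diagonal cutting off as few vertices as possible. The adjacent quadrangle on that side has exactly one side with equal ends, so its cross-ratio specializes to $0$ or $\infty$. By (B), the dissection does not contribute. The remaining dissections give $T(P)$.

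For c), take points $z_0,\dots,z_{N-1}$ with $N\ge2k+2$, set $z_N=z_0$, and put
$$u_i=\begin{pmatrix}0&g_{z_i}\\ g_{z_i}^{-1}&0\end{pmatrix},\qquad p_i=1+(-1)^iu_i,\qquad\gamma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
We have $p_i^2=2p_i$, and $p_ip_{i+1}=(-1)^ip_i(u_i-u_{i+1})$ has no constant term. Hence $p_0\cdots p_N$ has no terms of degree less than $N$. Since $p_N\gamma^N=\gamma^Np_0$, we get
$$\mathrm{Cor}\,\mathrm{tr}(p_0\cdots p_{N-1}\gamma^N)=0.$$
On expanding, this reads
$$\sum_{i_1<\dots<i_{2m}}(-1)^{i_1+\dots+i_{2m}}\big(W(P)+(-1)^NW(\overline P)\big)=0,$$
where $P=(z_{i_1},\dots,z_{i_{2m}})$ and $\overline P$ is $P$ with the parities exchanged. By a), the case $N=2k+2$ gives $W(\overline P)\equiv-W(P)$ for $(2k+2)$-gons. The case $N=2k+3$ then gives c). $\square$

## 3. The case $k>r(r+1)/2$

Let $V_r\subset\mathcal L_{2k}(F)/\mathcal D_{k-1}$ be spanned by the $\langle x_1,\dots,x_k\rangle$ with at most $r$ arguments different from $1$. By (C), $V_0=0$. By (B), specialization preserves $V_r$. Conjecture 1 says that $V_{k-1}=0$.

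### 3.1. Passing from polygons to power series

A *string* is a sequence $c,\infty,c,\dots,\infty,c$ with $c\in F$ and $n\ge0$ copies of $\infty$. Take distinct points $c_1,\dots,c_s\in F$, signs $\sigma_1,\dots,\sigma_s$ and integers $n_1,\dots,n_s\ge0$. Place the corresponding strings in cyclic order, and insert a *connecting* vertex $\infty$ between consecutive strings of equal sign. Declare $c_p$ even if $\sigma_p=1$ and odd otherwise. We obtain a proper polygon $P_{\sigma,n}$, which we call a *polygon with $s$ strings*.

The *degree* of a word is the number of its letters different from $1$. This defines a grading of $\mathcal C$. An admissible diagonal cuts $P_{\sigma,n}$ into polygons with $s'$ and $s''$ strings, where $s',s''\le s$ and $s'+s''\le s+2$. A quadrangle with cross-ratio different from $1$ has at least three strings. By induction,
$$\text{every word of }T(P_{\sigma,n})\text{ has degree at most }\max(s-2,0).\tag{3}$$

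For $s\ge3$, let $T_\sigma$ be the part of degree $s-2$ of the series
$$\sum_nT(P_{\sigma,n})\,t_1^{n_1}\cdots t_s^{n_s}.$$
An *arc* is a maximal set of cyclically consecutive strings of the same sign. For an arc $A$, put $\partial_A=\sum_{p\in A}\partial/\partial t_p$.

**Proposition 5.** *a) If there is one arc, then $T_\sigma=0$.*

*b) If there are two arcs $A,B$, then $\partial_AT_\sigma=\partial_BT_\sigma=0$.*

*c) If there are four arcs $A,B,C,D$, in cyclic order, then $(\partial_A+\partial_C)T_\sigma=0$ and $\partial_A\partial_BT_\sigma=0$.*

**Proof:** We first show that
$$\delta T_\sigma=m_\sigma\,[1]\wedge T_\sigma+\sum_{p<q}\kappa_{pq}\,T_{[p,q]}\wedge T_{[q,p]}.\tag{4}$$
The sum is over pairs of nonadjacent strings, and $T_{[p,q]}$ is the series attached to the strings from $p$ to $q$ in cyclic order. The coefficients are
$$m_\sigma=\sum_{\sigma_p=\sigma_{p+1}}\sigma_p(t_{p+1}-t_p),\qquad\kappa_{pq}=\begin{cases}\sigma_p&\text{if }\sigma_p\ne\sigma_q,\\ \sigma_p(t_q-t_p)&\text{if }\sigma_p=\sigma_q.\end{cases}$$

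Consider the terms of (2) of total degree $s-2$ in which both factors have positive degree. By (3), we have $s'+s''=s+2$ and $s',s''\ge3$. So the ends of the diagonal lie in two nonadjacent strings $p$ and $q$.

- If $\sigma_p\ne\sigma_q$, the ends are $c_p$ and $c_q$. The integers $n_p$ and $n_q$ are split between the two pieces, and the sign is $\sigma_p$.
- If $\sigma_p=\sigma_q$, the diagonal joins $c_p$ to an $\infty$ of the string $q$, or an $\infty$ of the string $p$ to $c_q$. That $\infty$ becomes a connecting vertex in both pieces. The two cases give $\sigma_pt_q$ and $-\sigma_pt_p$.

This accounts for the sum in (4).

A nonzero factor of degree $0$ comes from four consecutive vertices $(z_0,z_1,z_2,z_3)$ with $z_0=z_2$ or $z_1=z_3$. Its sign is $+$ or $-$ according as $z_0$ is even or odd. Each triple $(u,w,u)$ of consecutive vertices lies in two such quadrangles, which leave the same polygon and have opposite signs. By inclusion and exclusion, the total is minus the contribution of the quadrangles $(u,w,u,w)$.

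Each of these lies in some string $p$, extended by its connecting vertices, and cutting it off lowers $n_p$ by one. There are none if $n_p=0$. If $n_p\ge1$, there are $2n_p-2+\lambda+\lambda'$ of them, with alternating signs, where $\lambda,\lambda'\in\{0,1\}$ count the connecting vertices before and after the string. So the string $p$ contributes $\sigma_p(\lambda-\lambda')t_p\,[1]\wedge T_\sigma$. Summing over $p$ gives $m_\sigma$, and proves (4).

We now prove a), b) and c) together, by induction on the length of the words. Words of length one occur only when $s=3$, there are two arcs and $n=0$. They give a constant. For greater lengths, $\delta$ is injective, so it suffices to check each term of (4). The first term is covered by induction, because $m_\sigma$ is killed by the derivation of every arc. For the other terms there are three cases.

- If $p$ and $q$ lie in the same arc, one piece has a single arc, and the term vanishes.
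- If they lie in adjacent arcs, then $\kappa_{pq}$ is constant. One piece has two arcs, each contained in an arc of $\sigma$, so its series is killed by the derivations of all the arcs of $\sigma$. The arcs of the other piece correspond to those of $\sigma$, and induction applies.
- If they lie in opposite arcs, say $A$ and $C$, both pieces have two arcs. Their series and $\kappa_{pq}$ are all killed by $\partial_B$, $\partial_D$ and $\partial_A+\partial_C$. Likewise, if they lie in $B$ and $D$, the term is killed by $\partial_A$ and $\partial_C$.

In each case the term satisfies the required equations. $\square$

### 3.2. Passing from $r$ to $r-1$ variables

Let $1\le r\le k$ and $x_1,\dots,x_r\in F^\times$. Consider the polynomial
$$\Phi=\sum_{n_0+\dots+n_r=k-r}\big\langle\{1\}^{n_0},x_1,\{1\}^{n_1},\dots,x_r,\{1\}^{n_r}\big\rangle\ t_0^{n_0}\cdots t_r^{n_r},$$
with coefficients in $V_r/V_{r-1}$.

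**Theorem 6.** *$\Phi$ is a polynomial in the differences $v_i=t_{i-1}-t_i$, $1\le i\le r$, and*
$$\sum_{i=1}^r\frac{\partial^{\,n+1}}{\partial v_i^{\,n+1}}\,(v_i\Phi)=0\qquad\text{for all }n\ge1.\tag{5}$$

If $\Phi$ is viewed as a differential operator acting on $r$ one-forms on the line, (5) says that it is invariant at $\xi=0$ under the vector fields $\xi^{n+1}\,d/d\xi$.

**Proof:** Write $x_i=a_{i-1}/a_i$. By replacing $a_i$ with $a_i(1+\tau)^i$ and specializing, we may assume that the $a_i$ are distinct.

Consider the sequence made of the vertex $0$ followed by the strings of $a_0,\dots,a_r$, with parameters $n_0,\dots,n_r$. For $1\le i\le r$, a connecting vertex $\infty_i$ stands between the strings of $a_{i-1}$ and $a_i$. We take $0$ to be even. This is a polygon with $r+2$ strings and two arcs.

For a family of polygons depending on $n_0,\dots,n_r$, we call its *generating polynomial* the sum of $\langle T(P)\rangle\,t_0^{n_0}\cdots t_r^{n_r}$ over its $(2k+2)$-gons, taken modulo $V_{r-1}$. In the families below, the string of $0$ is a single vertex. Their generating polynomials come from the series $T_\sigma$ by setting the variable of that string to zero. Proposition 5 therefore applies to the derivations of the arcs not containing $0$.

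By Lemma 2, the generating polynomial of the family above is $\Phi$. Proposition 5 b) gives the first assertion.

For $h<i$, let $Y_{hi}$ be the generating polynomial of the family obtained by deleting $\infty_h$ and $\infty_i$. Put
$$L_i=\sum_{p<i}\frac{\partial}{\partial t_p},\qquad R_i=\sum_{p\ge i}\frac{\partial}{\partial t_p}.$$

Fix $i$, delete only $\infty_i$, and take $n_0+\dots+n_r=k-r+1$. We get $2k+3$ points, with $0$ in position $0$. Before the deleted vertex, the $a_p$ occupy odd positions, and after it they occupy even positions. Apply Proposition 4 c). There are five kinds of terms.

1. Omitting $0$, or a string reduced to one vertex, leaves an improper polygon or a polygon with $r+1$ strings. By Proposition 4 and (3), the term vanishes modulo $V_{r-1}$.
2. Omitting an interior vertex of a string, or an end of a string next to a connecting vertex, leaves an improper polygon, unless we are in the first case.
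3. Omitting $\infty_h$ gives $Y_{hi}$ if $h<i$, and $-Y_{ih}$ if $h>i$.
4. Omitting the last $a_{i-1}$, when $n_{i-1}\ge1$, gives $-t_{i-1}\Phi$. Omitting the first $a_i$, when $n_i\ge1$, gives $t_i\Phi$.
5. Omitting the first $a_0$, when $n_0\ge1$, gives a term $t_0U_i$. Here there are two arcs, one of which consists of the strings of $a_i,\dots,a_r$. So $R_i(t_0U_i)=0$. In the same way, omitting the last $a_r$ gives a term $t_rU_i'$ with $L_i(t_rU'_i)=0$.

Hence
$$v_i\Phi=\sum_{h<i}Y_{hi}-\sum_{h>i}Y_{ih}+t_0U_i+t_rU_i'.\tag{6}$$

Apply $L_i^nR_i$ to (6), with $n\ge1$, and sum over $i$. The last two terms disappear. The family defining $Y_{hi}$ has four arcs: the vertex $0$, and the sets of strings $A=[0,h-1]$, $B=[h,i-1]$, $C=[i,r]$. By Proposition 5 c),
$$L_h^nR_hY_{hi}=\partial_A^n(\partial_B+\partial_C)Y_{hi}=-\partial_A^{n+1}Y_{hi}=(\partial_A+\partial_B)^n\partial_CY_{hi}=L_i^nR_iY_{hi}.$$
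So the two occurrences of each $Y_{hi}$ cancel, and $\sum_iL_i^nR_i(v_i\Phi)=0$. On polynomials in $v_1,\dots,v_r$ we have $L_i=-R_i=\partial/\partial v_i$, which gives (5). $\square$

We can now prove the main result.

**Theorem 7.** *If $k>r(r+1)/2$, then $V_r=0$. In other words, $\mathrm{Li}_{k;1,\dots,1}(x_1,\dots,x_k)$ has depth at most $k-1$ whenever at most $r$ of its arguments differ from $1$.*

**Proof:** We show that a nonzero homogeneous solution of (5) has degree at most $r(r-1)/2$. This bound is familiar from the work of Feigin and Fuchs [FF] on tensor modules over vector fields on the line. We give a direct argument.

Write $\Phi=\sum_ec(e)\prod_iv_i^{e_i}/e_i!$, with $e\in\mathbb Z_{\ge0}^r$. For $J\subset\{1,\dots,r\}$, let $\mathbf 1_J$ be its indicator vector, and put $\mathbf 1_i=\mathbf 1_{\{i\}}$. Equation (5) reads
$$\sum_{i=1}^r(e_i+n+1)\,c(e+n\mathbf 1_i)=0\qquad(e\in\mathbb Z_{\ge0}^r,\ n\ge1).\tag{7}$$
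Let $N_m(e)$ be the number of indices $i$ with $e_i\ge m$. Among the $e$ with $c(e)\ne0$, choose one for which $(N_1(e),N_2(e),\dots)$ is lexicographically largest.

Suppose that some integer $m\ge0$ is not among the $e_i$, while $S=\{i:e_i>m\}$ is nonempty. For a nonempty $J\subset S$, apply (7) to $e-\mathbf 1_J$, with $n=|J|$. The $i$-th term is $(f_i+1)\,c(f)$, where
$$f=f(J,i)=e-\mathbf 1_J+|J|\,\mathbf 1_i.$$
If $i\notin S$, then $e_i<m$, whereas the entries of $f$ indexed by $S$ are still at least $m$. So $N_l(f)=N_l(e)$ for $l\le e_i$, and $N_{e_i+1}(f)=N_{e_i+1}(e)+1$. By the choice of $e$, we have $c(f)=0$.

Add these equations with the signs $(-1)^{|J|-1}$. For $i\in S$ and a nonempty $J$ not containing $i$, we have $f(J,i)=f(J\cup\{i\},i)$, and the two terms cancel. Only the terms with $J=\{i\}$ remain. They give
$$\sum_{i\in S}(e_i+1)\,c(e)=0,$$
a contradiction. So the values of the $e_i$ form an interval of integers starting at $0$, and
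$$e_1+\dots+e_r\le0+1+\dots+(r-1).$$

The polynomial $\Phi$ of Theorem 6 is homogeneous of degree $k-r>r(r-1)/2$, so it vanishes. Its coefficients, for varying $x_1,\dots,x_r$, span $V_r/V_{r-1}$. Hence $V_r=V_{r-1}$. The hypothesis also holds for every smaller $r$, so $V_r=V_0=0$. $\square$

### 3.3. Passing to arbitrary correlators

**Theorem 8.** *Let $c_1,\dots,c_s\in F$, and let $m_1,\dots,m_s$ be positive integers with sum $2k+1$. If $(s-1)(s-2)<2k$, then $\mathrm{Cor}(\{c_1\}^{m_1},\dots,\{c_s\}^{m_s})$ has depth at most $k-1$.*

**Proof:** By (A) and (B), we may assume that $s\ge3$ and that the $c_p$ are distinct. By Theorem 7, it suffices to show that the class of the correlator lies in $V_{s-2}$.

Let $o$ be the number of indices $p$ with $m_p$ odd. Give these indices, in order, alternating signs $\sigma_p$. Put $d_p=m_p/2$ if $m_p$ is even, and $d_p=(m_p-\sigma_p)/2$ if it is odd. Since $\mathrm{Cor}$ sees only terms of degree $2k+1$, the correlator equals
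$$\mathrm{Cor}\prod_{p=1}^s(1-g_{c_p})^{m_p}g_{c_p}^{-d_p}.$$
This is a linear combination of elements $\mathrm{Cor}\prod_pg_{c_p}^{\nu_p}$. In each of them $|\nu_p|\le\lfloor m_p/2\rfloor$, except at some number $u$ of indices, at which $m_p$ is odd and $\nu_p=\sigma_p(m_p+1)/2$.

Unless all the $\nu_p$ vanish, such an element is $W(P)$ for a polygon with at most $s$ strings. This polygon has $2\sum|\nu_p|-w$ vertices, where $w$ is the number of cyclic sign changes among the nonzero $\nu_p$.

Among the $o-1$ pairs of successive indices with odd $m_p$, at least $o-1-2(o-u)$ consist of two exceptional indices. Each such pair forces a sign change. So the number of vertices is at most
$$(2k+1-o)+2u-(2u-o-1)=2k+2.$$
By Proposition 4 and (3), the class of $W(P)$ lies in $V_{s-2}$. $\square$

The same proof shows that Conjecture 1 would extend Theorem 8 to all $s\le k+1$. The relations (5) alone cannot give this: they have the solution $v_1-v_2$ for every $r\ge2$.
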